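\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\KU}{\mathbf{KU}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
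\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}

\title{Excision for deformation $K$--theory of graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramras proved that deformation $K$--theory takes free products of finitely
generated groups to homotopy pullbacks. We treat finite graphs of groups. If
the vertex and edge groups are virtual retracts, the cofiber of the excision
map is an explicit generalized Eilenberg--MacLane spectrum, so excision holds
once the Bott element is inverted. Examples show that the hypothesis cannot
be dropped, and that it is not enough to discard low degrees. We compute the
cofiber for amalgams over retracts, for finite edge groups, and for cyclic
amalgams of free groups. As an application, the Bott-inverted unitary
deformation $K$--theory of a torsion-free virtually compact special group,
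such as a closed hyperbolic $3$--manifold group, is the complex $K$--theory
of its classifying space.
\end{abstract}

\maketitle

\section{Introduction}

The finite dimensional unitary representations of a discrete group $G$ form
a topological groupoid. Its group completion under direct sum is Carlsson's
deformation $K$--theory spectrum $\K(G)$, and there is a parallel general
linear theory. Both are algebras over the connective $K$--theory spectrum
$\ku$, so the Bott element $\beta\in\pi_2\ku$ acts on them.

Let $\Gamma$ be the fundamental group of a finite graph of groups, with
vertex groups $G_v$ and edge groups $G_e$. Restriction of representations
defines a map
\begin{equation}\label{Phi}
\Phi\colon \K(\Gamma)\longrightarrow
\fib\Big(\bigoplus_v\K(G_v)\to\bigoplus_e\K(G_e)\Big),
\end{equation}
and \emph{excision} is the assertion that $\Phi$ is an equivalence. For an
amalgam $G*_KH$, the target is the homotopy pullback of
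$\K(G)\to\K(K)\leftarrow\K(H)$. Ramras \cite{R1} proved excision when $K=1$
and $G,H$ are finitely generated. Using Yang--Mills theory, he later treated
connected sum decompositions of surfaces, where excision holds in positive
degrees but can fail in degree zero \cite{R3}. Apart from consequences of
Lawson's product formula \cite{L1}, we know of no other excision theorems.

Call $G\le\Gamma$ a \emph{virtual retract} if some finite index subgroup
$\Gamma_0\le\Gamma$ retracts onto $G\cap\Gamma_0$. (This is slightly weaker
than the usual notion, which asks that $G\le\Gamma_0$.) Write $R(G;X)$ for
the Grothendieck group of continuous families of representations of $G$ over
a space $X$, taken up to isomorphism. Our main theorem is the following.

\medskip\noindent{\bf Theorem \ref{main}.}
{\sl Suppose that every vertex and edge group is a virtual retract of
$\Gamma$. Then the cofiber of $\Phi$ is $\Sigma^{-1}HQ_\bullet$, where
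$HQ_\bullet$ is the Eilenberg--MacLane spectrum of the simplicial abelian
group
$$Q_\bullet=\coker\Big(\bigoplus_vR(G_v;\Delta^\bullet)\to
\bigoplus_eR(G_e;\Delta^\bullet)\Big).$$
The kernel and cokernel of $\Phi_*$ are annihilated by $\beta$, and
$\Phi[\beta^{-1}]$ is an equivalence.}
\medskip

This holds in both theories, and the groups need not be finitely generated.
When the edge groups are small we obtain integral results
(Theorems~\ref{integral} and~\ref{cyclic}).
\begin{itemize}
\item Excision holds for $G*_KH$ if $K$ is a retract of $G$ and a virtual
retract of $H$. The case $K=1$ is the theorem of \cite{R1}, now for arbitrary
groups.
\item If the edge groups inject into a finite quotient of $\Gamma$, then
$\Phi$ is an isomorphism on $\pi_i$ for all $i\ge0$.
\item For an amalgam of two finitely generated residually free groups over
$\Z$, the cofiber of $\Phi$ in the unitary theory is $0$ or $H\Z$. This
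covers the connected sum decompositions of hyperbolic surfaces along
essential curves, with no gauge theory.
\end{itemize}

One would like excision to hold in all large degrees for every amalgam. This
is false, in two separate ways. Without a hypothesis on the splitting, even
$\Phi[\beta^{-1}]$ need not be an equivalence (Example~\ref{ex1}). Under the
hypothesis of Theorem~\ref{main}, and for finitely generated groups, the
cofiber of $\Phi$ can have nonzero homotopy in every degree $i\ge0$
(Example~\ref{ex2}).

Excision also bears on the topological Atiyah--Segal map
$\alpha\colon\K(\Gamma)\to\KU^{B\Gamma}$ of \cite{R5}. In high degrees,
deformation $K$--theory is known to agree with $K^{-*}(B\Gamma)$ for free
groups and for products of aspherical surface groups \cite{L2,R2,R3}, and
crystallographic groups are studied in \cite{R4}. The two theories differ for
the Heisenberg group \cite{L2}. We prove the following analogue of Thomason's
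theorem on Bott-inverted algebraic $K$--theory \cite{Th}.

\medskip\noindent{\bf Theorem \ref{AS}.}
{\sl If $\Gamma$ is torsion-free and virtually compact special, then in the
unitary theory $\alpha\colon\K(\Gamma)[\beta^{-1}]\to\KU^{B\Gamma}$ is an
equivalence.}
\medskip

This applies to right-angled Artin groups, to closed flat manifolds and, by
Agol \cite{Agol}, to closed hyperbolic $3$--manifolds. We do not know whether
for all these groups $\alpha$ is already an isomorphism in high degrees. The
recent Atiyah--Segal type theorems of Willett \cite{W} and Bunke \cite{Bu}
concern approximate representations, whereas $\K$ involves only genuine ones.

The proof in \cite{R1} rests on the fact that restriction to the trivial
group is a fibration. For other edge groups this fails. We work instead over
one simplex of parameters at a time, and let only the gluing isomorphisms
vary further. At each such level the representations of $\Gamma$ form a
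homotopy equalizer, and group completion preserves this equalizer except in
degree $-1$. The errors in degree $-1$ assemble to $Q_\bullet$. The resulting
statement, Theorem~\ref{general}, holds for every finite graph of groups,
provided that we keep only those representations of $G_v$ and $G_e$ that
occur in representations of $\Gamma$.

Section~\ref{s2} sets up families of representations. Section~\ref{s3}
treats group completions of equalizers, and Section~\ref{s4} applies this to
prove Theorem~\ref{general}. The excision theorems and counterexamples are in
Section~\ref{s5}, and Theorem~\ref{AS} is proved in Section~\ref{s6}.

\section{Deformation $K$--theory}\label{s2}

We treat spaces, $E_\infty$--spaces and spectra $\infty$--categorically. Thus
limits and colimits are homotopy limits and colimits, and a groupoid stands
for its nerve. We write $\Eq$ for an equalizer, $|-|$ for geometric
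realization, $\Gr$ for a Grothendieck group, and $\T$ for $U(1)$. For an
$E_\infty$--space $M$, let $M^{\gp}$ be its group completion and $\bK(M)$ the
associated connective spectrum. The functor $\bK$ preserves colimits and
finite products, and realizations of simplicial $E_\infty$--spaces are
computed on underlying spaces \cite{GGN}. Everything up to and including
Theorem~\ref{integral} holds with $GL_n(\C)$ in place of $U(n)$.

\begin{definition}
Let $X$ be a nonempty compact space. A \emph{family} of representations of
$G$ over $X$ is a continuous map $X\to\Hom(G,U(n))$. An isomorphism of
families is a continuous map $X\to U(n)$ conjugating one to the other. Let
$\cR(G;X)$ be the resulting discrete groupoid, and put
$$R(G;X)=\Gr\pi_0\cR(G;X),\qquad M(G)=|\cR(G;\Delta^\bullet)|,\qquad
\K(G)=\bK(M(G)).$$
\end{definition}

Here $\cR(G;\Delta^\bullet)$ is the singular complex of the topological
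groupoid used in \cite{R1}. So $\K(G)$ is the spectrum considered there,
$M(G)\simeq\coprod_n\Hom(G,U(n))_{hU(n)}$, and $\K_0(G)$ is the Grothendieck
group of path components of representations \cite[Section 2]{R1}. The
groupoids and restriction functors below respect both $\oplus$ and $\otimes$.
By \cite{GGN} they therefore give commutative ring spectra and ring maps; in
particular $\K(G)$ is an algebra over $\K(1)=\ku$. Since
$\cR(G;X)=\Map(BG,\cR(1;X))$, all of this is functorial in the space $BG$.

Fix a finite connected graph of groups with fundamental group $\Gamma$. Each
edge $e$ is oriented and carries injections $a_e\colon G_e\to G_{s(e)}$ and
$b_e\colon G_e\to G_{t(e)}$. We view $G_e$ as a subgroup of $\Gamma$ through
$a_e$. The space $B\Gamma$ is the coequalizer of
$\coprod BG_e\rra\coprod BG_v$, so
\begin{equation}\label{glue}
\cR(\Gamma;X)\simeq\Eq\Big(\prod_v\cR(G_v;X)\rra\prod_e\cR(G_e;X)\Big).
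\end{equation}
Concretely, an object on the right consists of families $\rho_v$ and
isomorphisms $u_e\colon a_e^*\rho_{s(e)}\to b_e^*\rho_{t(e)}$. This
equivalence induces the map $\Phi$ in \eqref{Phi}, where the unlabeled arrow
is $a^*-b^*$.

\begin{definition}
For $G\le\Gamma$, a family $\rho\in\cR(G;X)$ is \emph{extendable} if
$\rho\oplus\rho'\cong\Theta|_G$ for some $\rho'\in\cR(G;X)$ and
$\Theta\in\cR(\Gamma;X)$. Let $\cR_\Gamma(G;X)$ be the full subgroupoid of
extendable families, and put
$\K_\Gamma(G)=\bK|\cR_\Gamma(G;\Delta^\bullet)|$.
\end{definition}

Extendable families include the trivial ones, and are closed under sums,
tensor products and pullback in $X$. They are preserved by $a_e^*$ and
$b_e^*$, because $a_e$ and $b_e$ are conjugate in $\Gamma$.

\begin{lemma}\label{induce}
If $G$ is a virtual retract of $\Gamma$, then every family of representations
of $G$ is extendable.
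\end{lemma}

\begin{proof}
Let $r\colon\Gamma_0\to G_0=G\cap\Gamma_0$ be a retraction, with $\Gamma_0$
of finite index, and put $\Theta=\Ind_{\Gamma_0}^\Gamma(\rho\circ r)$. The
cosets contained in $G\Gamma_0$ span a summand of $\Theta|_G$ isomorphic to
$\Ind_{G_0}^G(\rho|_{G_0})\cong\rho\otimes\C[G/G_0]$. This in turn has $\rho$
as a summand. Both complements are families.
\end{proof}

\section{Group completion}\label{s3}

The next theorem takes the place of the telescope model in
\cite[Section 3]{R1}. Its hypothesis (b) plays the role of Ramras's anchored
elements. The argument using (b) is Voevodsky's permutation argument
\cite{V}; see also \cite{Ro}.

\begin{theorem}\label{gpc}
Let $a,b\colon V\rra E$ be maps of $E_\infty$--spaces with equalizer $P$.
Assume the following.
\begin{enumerate}
\item[(a)] Every element of $\pi_0V$ or $\pi_0E$ is a summand of an element
coming from $\pi_0P$.
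\item[(b)] Every component of $P$ contains a point $s$ for which the symmetry
of $s+s$ is trivial in $\pi_1(P,s+s)$.
\end{enumerate}
Then $\bK(P)$ is the connective cover of
$\fib(a-b\colon\bK(V)\to\bK(E))$.
\end{theorem}

\begin{proof}
Consider spaces $N$ with an action of $P$. Say that $N$ is $s$--local if $s$
acts invertibly on it, and let $T_sN$ be the colimit of
$N\xrightarrow{s}N\xrightarrow{s}\cdots$. The action of $s$ on $T_sN$ is
induced by a ladder in which every arrow is $s$ and every square is filled by
the symmetry of $s+s$. By (b) we may fill the squares by the identity
instead. The ladder then induces the shift map, which is an equivalence. So
$T_sN$ is $s$--local. The map $s\colon N\to N$ induces an equivalence on
spaces of maps into any $s$--local object, and hence so does $N\to T_sN$.
Thus $T_s$ is the localization onto the $s$--local objects.

Let $s$ range over the sums of the finite subsets of $\pi_0P$. These
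localizations form a filtered system. Its colimit $T$ is the localization
onto the objects on which all of $P$ acts invertibly, so
$TN=N\otimes_PP^{\gp}$. Filtered colimits of spaces commute with finite
limits, so each $T_s$, and hence $T$, preserves finite limits.

If $N$ is an $E_\infty$--space under $P$, then $TN$ is the pushout of
$N\leftarrow P\to P^{\gp}$ in $E_\infty$--spaces. For $N=P$, $V$ or $E$, this
pushout is grouplike by (a), and so it has the universal property of
$N^{\gp}$. Applying $T$ to the equalizer diagram gives
$P^{\gp}\simeq\Eq(V^{\gp}\rra E^{\gp})$. This is the assertion on underlying
infinite loop spaces.
\end{proof}

\section{Group completion in deformation $K$--theory}\label{s4}

Put $\cV(X)=\prod_v\cR_\Gamma(G_v;X)$ and $\cE(X)=\prod_e\cR_\Gamma(G_e;X)$,
and define
$$Q(X)=\coker\big(a^*-b^*\colon\Gr\pi_0\cV(X)\to\Gr\pi_0\cE(X)\big),\qquad
Q_\bullet=Q(\Delta^\bullet).$$
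Let $HQ_\bullet$ be the realization of the simplicial $H\Z$--module
$k\mapsto HQ_k$. Its homotopy groups are the homology groups of the chain
complex $Q_\bullet$.

\begin{theorem}\label{general}
For every finite graph of groups there is a cofiber sequence of
$\ku$--modules
$$\K(\Gamma)\longrightarrow
\fib\Big(\bigoplus_v\K_\Gamma(G_v)\to\bigoplus_e\K_\Gamma(G_e)\Big)
\longrightarrow\Sigma^{-1}HQ_\bullet.$$
The first map is induced by restriction, and $\ku$ acts on the last term
through $\ku\to H\Z$.
\end{theorem}

We need a second simplicial direction. Let $\cV_{k,j}$ be the groupoid with
the same objects as $\cV(\Delta^k)$, whose morphisms are the isomorphisms
between their pullbacks to $\Delta^k\times\Delta^j$. Define $\cE_{k,j}$ in
the same way, and let $\cP_{k,j}=\Eq(\cV_{k,j}\rra\cE_{k,j})$. An object of
$\cP_{k,j}$ consists of families $\rho_v$ over $\Delta^k$ together with
gluing isomorphisms $u_e$ over $\Delta^k\times\Delta^j$. Restrictions of
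families of representations of $\Gamma$ are extendable, so \eqref{glue} gives
$\cP_{k,0}\simeq\cR(\Gamma;\Delta^k)$. Put
$$V_k=|\cV_{k,\bullet}|,\qquad E_k=|\cE_{k,\bullet}|,\qquad
P_k=|\cP_{k,\bullet}|.$$

\begin{lemma}\label{thick}
Inclusion of the level $j=0$ induces equivalences
$|\cV(\Delta^\bullet)|\simeq|V_\bullet|$,
$|\cE(\Delta^\bullet)|\simeq|E_\bullet|$ and $M(\Gamma)\simeq|P_\bullet|$.
\end{lemma}

\begin{proof}
It suffices to show that $|\cP_{\bullet,0}|\to|\cP_{\bullet,j}|$ is an
equivalence for each $j$, and likewise for $\cV$ and $\cE$. Restriction to a
vertex $y_0\in\Delta^j$ is a left inverse. A $k$--simplex of the simplicial
interval determines an affine map $\tau\colon\Delta^k\to[0,1]$, and hence the
self-map
$$(x,y)\longmapsto\big(x,\ (1-\tau(x))y+\tau(x)y_0\big)$$
of $\Delta^k\times\Delta^j$. This map lies over $\Delta^k$, so pullback along
it is an endofunctor of $\cP_{k,j}$. These endofunctors form a simplicial
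homotopy from the identity of $\cP_{\bullet,j}$ to the other composite. The
same formula works for $\cV$ and $\cE$.
\end{proof}

\begin{lemma}\label{level}
For each $k$ we have $P_k\simeq\Eq(V_k\rra E_k)$, and this equalizer
satisfies the hypotheses of Theorem~\ref{gpc}.
\end{lemma}

\begin{proof}
Two families over $\Delta^k$ are isomorphic if and only if their pullbacks to
$\Delta^k\times\Delta^j$ are. Hence the simplicial sets
$\pi_0\cV_{k,\bullet}$ and $\pi_0\cE_{k,\bullet}$ are constant, with
$\pi_0V_k=\pi_0\cV(\Delta^k)$ and $\pi_0E_k=\pi_0\cE(\Delta^k)$.

The equalizer $\cP_{k,\bullet}$ is a pullback over
$\cE_{k,\bullet}\times\cE_{k,\bullet}$, which is a disjoint union of
levelwise connected simplicial spaces. Realization preserves pullbacks over
such a base. Indeed, a levelwise connected base is the classifying space of
its loop group, the pullback is the homotopy orbit space of the product of
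the two fibers, and realization commutes with products and homotopy orbits.
This proves the first claim.

For (a), take an object of $\cV(\Delta^k)$ or $\cE(\Delta^k)$. Each of its
finitely many entries is a summand of the restriction of a family of
representations of $\Gamma$. Let $\Theta$ be the sum of these families. The
given object is a summand of the image of $\Theta$, and the complement is
again extendable.

For (b), every component of $P_k$ contains an object $s$ of $\cP_{k,0}$.
Choose a path $\Delta^1\to U(2)$ from the identity to the transposition
matrix. It acts on $s\oplus s=s\otimes\C^2$ as an automorphism in
$\cP_{k,1}$, whose two faces are the identity and the symmetry. So the
symmetry is trivial in $\pi_1P_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $F_k=\fib(\bK(V_k)\to\bK(E_k))$. This spectrum has no homotopy below
degree $-1$, and $\pi_{-1}F_k=Q_k$. By Lemma~\ref{level} and
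Theorem~\ref{gpc}, the natural map $\bK(P_k)\to F_k$ is a connective cover.
So there are cofiber sequences
\begin{equation}\label{levelseq}
\bK(P_k)\longrightarrow F_k\longrightarrow\Sigma^{-1}HQ_k,
\end{equation}
natural in $k$.

The simplicial groupoid $j\mapsto\cR(1;\Delta^j)$ acts by tensor product on
$\cV_{k,j}$, $\cE_{k,j}$ and $\cP_{k,j}$, compatibly as $k$ varies. Thus
\eqref{levelseq} is a cofiber sequence of simplicial $\ku$--modules. After
realization this is the usual module structure, since for the trivial group
both simplicial directions give $\ku$, as in Lemma~\ref{thick}. The heart of
the category of $\ku$--modules is the category of abelian groups, embedded by
restriction along $\ku\to H\Z$. So the simplicial module $k\mapsto HQ_k$ is
restricted from $H\Z$, and so is its realization.

Now realize \eqref{levelseq}. Realization commutes with $\bK$ and with fibers
of maps of spectra, and Lemma~\ref{thick} identifies the first two terms.
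\end{proof}

\section{Excision for graphs of groups}\label{s5}

\begin{theorem}\label{main}
Suppose that every vertex and edge group is a virtual retract of $\Gamma$, or
more generally that all their families over simplices are extendable. Then
the cofiber of $\Phi$ is $\Sigma^{-1}HQ_\bullet$, where
$Q_\bullet=\coker\big(\bigoplus_vR(G_v;\Delta^\bullet)\to
\bigoplus_eR(G_e;\Delta^\bullet)\big)$. The kernel and cokernel of $\Phi_*$
are annihilated by $\beta$, and $\Phi[\beta^{-1}]$ is an equivalence.
\end{theorem}

\begin{proof}
By Lemma~\ref{induce}, $\K_\Gamma=\K$ on the vertex and edge groups, so
Theorem~\ref{general} describes the cofiber. The class $\beta$ maps to zero
in $\pi_2H\Z$, so it acts by zero on the homotopy of the cofiber. The kernel
of $\Phi_*$ is a quotient of that module, and the cokernel is a submodule.
\end{proof}

Part (i) of the next theorem is analogous to Cuntz's theorem on
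$C^*$--algebra free products with retractions \cite{Cu}.

\begin{theorem}\label{integral}
\begin{enumerate}
\item[(i)] If $K$ is a retract of $G$ and a virtual retract of $H$, then
$\Phi$ is an equivalence for $\Gamma=G*_KH$.
\item[(ii)] If the edge groups inject into a finite quotient of $\Gamma$,
then $\Phi$ is an isomorphism on $\pi_i$ for all $i\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $r\colon G\to K$ be the retraction. It induces a retraction
$\Gamma\to H$, so families for $H$ are extendable. By Lemma~\ref{induce}
applied to $K\le H$, so are families for $K$. Let $\rho$ be a family for $G$.
The same lemma gives a family $\psi$ for $H$ with
$\psi|_K\cong\rho|_K\oplus\sigma$. Then $\rho\oplus(\sigma\circ r)$ and
$\psi$ glue, so $\rho$ is extendable. Finally $R(G;X)\to R(K;X)$ is onto, so
$Q_\bullet=0$.

(ii) A family of representations of a finite group over a simplex is
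isomorphic to a constant family, because its multiplicity bundles are
trivial. Let $\Theta$ be the regular representation of the given finite
quotient. It restricts to a multiple of the regular representation of each
$G_e$, so families for $G_e$ over simplices are extendable.

Let $\rho$ be a family of rank $n$ for $G_v$ over a simplex. Place
$\rho\otimes\Theta$ at $v$ and $\Theta^{\oplus n}$ at the other vertices. The
two restrictions to any edge group are the same multiple of its regular
representation, so these families glue. As $\rho$ is a summand of
$\rho\otimes\Theta$, it is extendable. Finally $Q_\bullet$ is constant, so
the cofiber of $\Phi$ has homotopy only in degree $-1$.
\end{proof}

For the rest of the paper we use the unitary theory.

\begin{theorem}\label{cyclic}
Let $G$ and $H$ be finitely generated. Suppose that $g\in G$ and $h\in H$
each have nontrivial image under some homomorphism to a free group, and let
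$\Gamma=G*_{g=h}H$. The cofiber of $\Phi$ is contractible if $g$ has infinite
order in $G^{\mathrm{ab}}$ or $h$ has infinite order in $H^{\mathrm{ab}}$.
Otherwise it is $H\Z$. In either case $\Phi$ is an isomorphism on $\pi_i$ for
all $i\ge1$.
\end{theorem}

To compute $Q_\bullet$ here we work locally on the parameter space. Until the
end of the proof, parameter spaces are nonempty compact semialgebraic sets,
and families, isomorphisms and maps of parameter spaces are continuous and
semialgebraic. The semialgebraic singular complex of a compact semialgebraic
set is weakly equivalent to the usual one \cite[Chapter III]{DK}. Applying
this to the spaces $U(n)^q\times\Hom(-,U(n))$ shows that $\K$ is unchanged
for finitely generated groups. All the maps used in Section~\ref{s4} can be
taken semialgebraic, so Theorem~\ref{general} holds in this setting.

A \emph{cover} is a surjection of parameter spaces. Any finitely many covers
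have a common refinement, namely their fiber product. Call a presheaf of
abelian groups on parameter spaces \emph{negligible} if each of its sections
vanishes on some cover. The following lemma adapts an argument of Suslin and
Voevodsky \cite{SV}.

\begin{lemma}\label{negl}
If $A$ is negligible, then the chain complex $A(\Delta^\bullet)$ is acyclic.
\end{lemma}

\begin{proof}
For a cover $p\colon Y\to X$, let $Z_p$ be the cokernel of
$\Z[\Hom(-,Y)]\to\Z[\Hom(-,X)]$. It is negligible, since any map $W\to X$
lifts to $Y$ on the cover $W\times_XY$. The complex $Z_p(\Delta^\bullet)$
computes the homology of $\Sing X$ relative to the image of $\Sing Y$. This
image is weakly equivalent to the realization of the \v{C}ech nerve of
$\Sing Y\to\Sing X$, and so to that of the \v{C}ech nerve of $p$. Proper
surjections satisfy cohomological descent \cite[5.3.5]{De}: the augmentation
from this \v{C}ech nerve to $X$ is an isomorphism on cohomology with any
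constant coefficients. (All the spaces are triangulable, so sheaf and
singular cohomology agree.) Hence $Z_p(\Delta^\bullet)$ is acyclic.

Every negligible $A$ is a quotient of a direct sum of presheaves $Z_p$, and
the kernel $A'$ is again negligible. Therefore
$H_i(A(\Delta^\bullet))\cong H_{i-1}(A'(\Delta^\bullet))$. The lemma follows
by induction on $i$, starting from $i=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
We identify a representation of the edge group $\Z$ with the image of its
generator $z=g=h$.

\emph{Step 1: every family for $G$, $H$ or $\Z$ becomes extendable on a
cover.} A nontrivial word map $SU(2)^r\to SU(2)$ is nonconstant, because
$SU(2)$ contains free groups. Its image is connected, invariant under
conjugation, and contains $1$. Hence for every $\mu\in\T$ close enough to $1$
there is $\Theta_\mu\colon\Gamma\to SU(2)$ such that $\Theta_\mu(z)$ has
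eigenvalues $\mu^{\pm1}$. Fix $m\ge2$ so that every element of $\T$ has an
$m$th root this close to $1$.

Let $\rho\colon G\to U(n)$, and write the eigenvalues of $\rho(g)$ as
$\mu_1^m,\dots,\mu_n^m$ with such roots $\mu_i$. The representations
$$\rho\oplus\bar\rho\oplus\bigoplus_i\Sym^{m-2}\Theta_{\mu_i}|_G
\qquad\text{and}\qquad\bigoplus_i\Sym^m\Theta_{\mu_i}|_H$$
have the same eigenvalues at $z$, so they glue. Thus $\rho$ is a summand of
the restriction of a representation of $\Gamma$ of dimension $N=n(m+1)$. The
same holds for $H$ by symmetry, and for $\Z$ by using
$\bigoplus_i\Sym^m\Theta_{\mu_i}$. For a family $\rho$ of rank $n$ over $X$,
consider the tuples $(x,\rho',\Theta,u)$ with $\dim\Theta=N$ and $u$ a
unitary isomorphism from $\rho_x\oplus\rho'$ to the restriction of $\Theta$.
They form a cover of $X$ on which $\rho$ is extendable.

\emph{Step 2: $\K_\Gamma\simeq\K$ on $G$, $H$ and $\Z$.} A relative homology
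class of $(\cR(G;X),\cR_\Gamma(G;X))$ involves only finitely many families.
By Step~1, these relative homology presheaves are negligible. By
Lemma~\ref{negl} and the spectral sequence of a simplicial space,
$|\cR_\Gamma(G;\Delta^\bullet)|\to M(G)$ is a homology isomorphism. So is the
induced map of bar constructions. These are connected infinite loop spaces,
so that map is an equivalence. The same argument applies to $H$ and $\Z$.
Theorem~\ref{general} now identifies the cofiber of $\Phi$ with
$\Sigma^{-1}HQ_\bullet$.

\emph{Step 3: a relation in $Q$.} For a map $x\colon X\to\T$, let $[x]$
denote the class in $Q$ of the corresponding rank one family. By Step~1 this
class is defined on a cover, and we use Step~1 in this way without further
comment. Clearly $[1]=0$. We claim that
\begin{equation}\label{rel}
[xy]=[x]+[y]\quad\text{on a cover.}
\end{equation}

By Borel's theorem \cite{Bo}, a nontrivial word map $SL_3(\C)^r\to SL_3(\C)$
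is dominant. Since $SU(3)^r$ is Zariski dense, the differential is surjective
at some point of $SU(3)^r$. So the set of matrices $\rho(g)$, for
$\rho\colon G\to SU(3)$, contains a nonempty open subset of the diagonal
torus. For some $l$, the $l$th powers of the elements of this subset fill the
whole torus.

Write the $l$th Adams operation on the standard representation of $SU(3)$ as
a difference $W_+-W_-$ of unitary representations. For all $x,y\in\T$ there
is then a $\rho$ such that $W_+(\rho(g))$ is conjugate to
$$\operatorname{diag}\big(x,y,(xy)^{-1}\big)\oplus W_-(\rho(g)).$$
For maps $x,y\colon X\to\T$, the pointwise choices of $\rho$ and of a
conjugating unitary form a cover of $X$. The families $W_\pm\circ\rho$ come
from $G$, so on a cover $[x]+[y]+[(xy)^{-1}]=0$. Applying this to the pair
$(xy,1)$ gives $[xy]+[(xy)^{-1}]=0$, and \eqref{rel} follows.

\emph{Step 4: the determinant.} Let $D\le\T$ be the group of products
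$\chi(g)\chi'(h)$, where $\chi$ and $\chi'$ are characters of $G$ and $H$.
Then $D=\T$ if $g$ or $h$ has infinite order in the relevant abelianization,
and $D$ is finite otherwise. The determinant defines a map of presheaves
$\delta\colon Q(X)\to\Hom(X,\T/D)$. Its cokernel is negligible, since a map
to $\T/D$ lifts to $\T$ on a cover.

Suppose $\delta(q)=0$. Any family of unitary matrices can be diagonalized on
a cover. So by \eqref{rel} we have $q=[\lambda]$ on a cover, where $\lambda$
takes values in $D$. On a further cover $\lambda=\chi(g)\chi'(h)$ for
families of characters $\chi$ and $\chi'$. Using \eqref{rel} again,
$q=[\chi(g)]+[\chi'(h)]=0$ on a cover. Thus $\ker\delta$ is negligible as
well.

By Lemma~\ref{negl}, $\pi_*HQ_\bullet\cong\pi_*(\T/D)$. Hence $HQ_\bullet$ is
contractible if $D=\T$, and is $\Sigma H\Z$ otherwise.
\end{proof}

We now return to continuous families, and show that Theorem~\ref{main} cannot
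be strengthened in either of the two obvious ways.

\begin{example}\label{ex1}
Let $G$ be a finitely generated infinite simple group containing $\Z/2$, such
as Thompson's group $V$, and let $\Gamma=G*_{\Z/2}G$. Finitely generated
linear groups are residually finite, so every representation of $G$ or
$\Gamma$ is trivial. Hence $\K(\Gamma)=\K(G)=\ku$, while
$\K(\Z/2)=\ku\vee\ku$. The cofiber of $\Phi$ is $\Sigma^{-1}\ku$, which
survives the inversion of $\beta$.
\end{example}

\begin{example}\label{ex2}
Let $\Lambda=\Z\wr\Z$, and consider the finitely generated group
$$\Gamma=(\Lambda\times S_3)*_{\Lambda\times\Z/3}(\Lambda\times S_3).$$
The vertex groups are retracts of $\Gamma$, and the edge group has index two
in each of them, so Theorem~\ref{main} applies. For a finite group $F$ with
representation ring $R(F)$, isotypic decomposition gives
$R(\Lambda\times F;\Delta^k)\cong R(\Lambda;\Delta^k)\otimes R(F)$. The
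cokernel of $R(S_3)\to R(\Z/3)$ is $\Z$, so
$Q_\bullet\cong R(\Lambda;\Delta^\bullet)$. We claim that
$\pi_kHQ_\bullet\neq0$ for every $k\ge1$.

Let $x_i$, for $i\in\Z$, be the standard generators of the base group of
$\Lambda$. Taking joint eigenvalues of $x_1,\dots,x_k$ gives a map
$Q_\bullet\to\Sing AG(\T^k)$, where $AG$ denotes the free abelian topological
group. By the Dold--Thom theorem, $\pi_kAG(\T^k)=H_k(\T^k)=\Z$.

For $(t_1,\dots,t_k)\in\T^k$ put $t_0=1$, and read indices modulo $k+1$. Let
$x_i$ act on $\C^{k+1}$ by $\operatorname{diag}(t_i,\dots,t_{i+k})$, and let
the shift act by a cyclic permutation matrix. This family over $\T^k$ gives a
map $\Z[\Sing\T^k]\to Q_\bullet$. On $\pi_k$, the composite to
$\Sing AG(\T^k)$ is the sum of the degrees of the $k+1$ maps
$t\mapsto(t_{1+j},\dots,t_{k+j})$. One of these is the identity, and each of
the others has a constant coordinate. So the sum is $1$, which proves the
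claim. The cofiber of $\Phi$ therefore has nonzero homotopy in every degree
$i\ge0$.
\end{example}

\section{The Atiyah--Segal map}\label{s6}

Realizing the equality $\cR(G;\Delta^k)=\Map(BG,\cR(1;\Delta^k))$ gives a map
$M(G)\to\Map(BG,M(1))$. It induces a map of $\ku$--algebras
$\alpha\colon\K(G)\to\KU^{BG}$, natural in $BG$, which sends a family of
representations to its flat bundle; compare \cite{R5}. The target satisfies
excision for every graph of groups. Our first consequence is integral.

\begin{corollary}
If $\Gamma$ is an amalgam of two finitely generated free groups over $\Z$,
then $\alpha_*\colon\K_i(\Gamma)\to K^{-i}(B\Gamma)$ is an isomorphism for
all $i\ge1$.
\end{corollary}

\begin{proof}
A finitely generated free group is a graph of trivial groups. By
Theorem~\ref{integral}(ii) and the five lemma, $\alpha_*$ is an isomorphism
for such groups in degrees $i\ge0$. Now use Theorem~\ref{cyclic} and the five
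lemma again.
\end{proof}

A group is \emph{compact special} if it is the fundamental group of a compact
connected cube complex $X$ that admits a local isometry to the Salvetti
complex of a finitely generated right-angled Artin group $A$. Haglund and
Wise \cite{HW} show that the hyperplanes of such an $X$ are embedded and
two-sided, and that $\pi_1X$ embeds in $A$ as a retract of a finite index
subgroup. Passing to finite covers shows that finite index subgroups of
compact special groups are compact special.

\begin{theorem}\label{AS}
If $\Gamma$ is torsion-free and has a compact special subgroup of finite
index, then $\alpha\colon\K(\Gamma)[\beta^{-1}]\to\KU^{B\Gamma}$ is an
equivalence.
\end{theorem}

Let $\cC(G)$ be the cofiber of $\K(G)[\beta^{-1}]\to\KU^{BG}$. It is a module
over $\K(G)$, and $\cC(1)=0$. For a graph of groups as in Theorem~\ref{main},
that theorem and the naturality of $\alpha$ give the implication
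\begin{equation}\label{closure}
\cC(G_v)=\cC(G_e)=0\ \text{ for all }v,e
\quad\Longrightarrow\quad\cC(\Gamma)=0.
\end{equation}

\begin{lemma}\label{special}
If $\Gamma=\pi_1X$ is compact special, then $\cC(\Gamma)=0$.
\end{lemma}

\begin{proof}
We induct on the number of cubes of $X$. If $X$ is not a point, cut it along
a hyperplane $W$. This presents $X$ as a graph of spaces with one edge. The
edge space is $W$, and the vertex spaces are the components of the union of
the closed cubes disjoint from $W$. Each of these spaces has fewer cubes than
$X$, and maps to $X$ by a local isometry. Its fundamental group is therefore
compact special, and is a retract of a finite index subgroup $A_0\le A$. It
is then also a retract of $A_0\cap\Gamma$. Now apply \eqref{closure}.
\end{proof}

Three more lemmas let us pass to finite extensions. The first uses Harris's
simplicial description of the spectral theorem \cite{Ha}.

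\begin{lemma}\label{gysin}
Let $L\colon\Gamma\to\T$ be a character of prime order $p$, with kernel
$\Gamma_1$. If $\cC(\Gamma_1)=0$, then $1-L$ acts invertibly on
$\cC(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\Gamma'=\{(\gamma,n)\in\Gamma\times\Z: L(\gamma)=e^{2\pi in/p}\}$. This
group is an HNN extension $\Gamma_1\rtimes\Z$, and its finite index subgroup
$\Gamma_1\times p\Z$ retracts onto $\Gamma_1$. So $\cC(\Gamma')=0$ by
\eqref{closure}.

The group $\Gamma'$ is also a central extension of $\Gamma$ by the infinite
cyclic group generated by $c=(1,p)$. The characters
$\chi_t(\gamma,n)=e^{2\pi itn/p}$, for $0\le t\le1$, form a path from $1$ to
$L$. Multiplication by this path defines maps
\begin{equation}\label{gys}
\cofib\big(1-L\colon E(\Gamma)\to E(\Gamma)\big)\longrightarrow E(\Gamma')
\end{equation}
for $E=\K$ and for $E=\KU^{B(-)}$, and these commute with $\alpha$. It
suffices to show that both are equivalences, for then the cofiber of $1-L$ on
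$\cC(\Gamma)$ is $\cC(\Gamma')=0$.

Let $Y_k(n)$ be the compact space of representations $\Gamma\to U(n)$
equipped with an orthogonal decomposition into subrepresentations
$\rho_0,\dots,\rho_k$. These spaces form a simplicial $U(n)$--space. The last
face adds $\rho_k\otimes L$ to $\rho_0$, the other faces add adjacent
summands, and the degeneracies insert zero summands. Writing a point of
$\Delta^k$ as $0\le t_1\le\dots\le t_k\le1$, define
$$|Y_\bullet(n)|\to\Hom(\Gamma',U(n)),\qquad
(\rho_i,t_i)\mapsto\rho_0\oplus\bigoplus_{i\ge1}\rho_i\otimes\chi_{t_i}.$$
Decomposing a representation of $\Gamma'$ into eigenspaces of $c$ shows that
this map is bijective. The source is compact, since all simplices above
dimension $n$ are degenerate. So the map is an equivariant homeomorphism.

The degeneracies are inclusions of open and closed subsets, so this
realization is a homotopy colimit. Moreover
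$\coprod_nY_k(n)_{hU(n)}\simeq M(\Gamma)^{k+1}$. With the faces above, this
is the standard simplicial model for the coequalizer, in $E_\infty$--spaces,
of the two self-maps $1$ and $\otimes L$ of $M(\Gamma)$. Hence the path
$\chi_t$ exhibits $M(\Gamma')$ as that coequalizer. Applying $\bK$ shows that
\eqref{gys} is an equivalence for $E=\K$.

For topological $K$--theory, the map \eqref{gys} makes sense for every space
over $B\Gamma$, using the pullback of the circle bundle
$B\Gamma'\to B\Gamma$. Both sides take colimits of such spaces to limits, so
it suffices to check a point. There we have the case $\Gamma=1$,
$\Gamma'=\langle c\rangle$. It follows from the computation just made, which
did not need $L$ to be nontrivial, together with $\cC(1)=\cC(\Z)=0$.
\end{proof}

We write $\widehat\Gamma$ for the profinite completion of $\Gamma$. The next
lemma is a variant of Schreve's factorization property \cite{Sch}.

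\begin{lemma}\label{prof}
Let $\Gamma$ be as in Theorem~\ref{AS}, and let
$1\ne\gamma\in\widehat\Gamma$. Then there are a finite index subgroup
$U\le\Gamma$, a homomorphism $\phi\colon U\to\Z$ and an integer $m\ge1$ such
that $\gamma^m\in\widehat U$ and $\widehat\phi(\gamma^m)\ne0$.
\end{lemma}

\begin{proof}
Virtually compact special groups are good in the sense of Serre \cite{Sch}:
the group and its profinite completion have the same cohomology with finite
coefficients. Being torsion-free and virtually of finite cohomological
dimension, $\Gamma$ has finite cohomological dimension. So $\widehat\Gamma$
does too, and it is therefore torsion-free. Passing to a power of $\gamma$,
we may assume that $\Gamma$ is compact special. Then $\widehat\Gamma$ embeds
in $\widehat A$, because $\Gamma$ is a retract of a finite index subgroup of
$A$. So it suffices to treat $\Gamma=A$.

We induct on the number of standard generators of $A$. Let $r\colon A\to A'$
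be the retraction that kills one of them. If $\widehat r(\gamma)\ne1$, pull
back the data for $A'$. Otherwise, choose a finite quotient $A/N$ in which
the image $\bar\gamma$ of $\gamma$ is nontrivial. Put
$U_1=r^{-1}(N\cap A')$. This is a normal subgroup of finite index, with
$\gamma\in\widehat{U_1}$ and $U_1\cap A'\le N$.

The group $A$ is an HNN extension of $A'$. In the action of $U_1$ on the
Bass--Serre tree, the vertex stabilizers are conjugates of $U_1\cap A'$, so
they lie in $N$. Hence $U_1\to A/N$ factors through a free group, namely the
fundamental group of the quotient graph. Let $U\le U_1$ be the preimage of
$\langle\bar\gamma\rangle$. The map $U\to\langle\bar\gamma\rangle$ also
factors through a free group, so it lifts to a homomorphism
$\phi\colon U\to\Z$. Then $\gamma\in\widehat U$ and
$\widehat\phi(\gamma)\neq0$.
\end{proof}

\begin{lemma}\label{nil}
Let $\Gamma$ be as in Theorem~\ref{AS}, and let $L$ be a character of finite
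order. Then $1-L$ is nilpotent in the commutative ring $\K_0(\Gamma)$.
\end{lemma}

\begin{proof}
It suffices to show that $f(L)=1$ for every ring homomorphism $f$ from
$\K_0(\Gamma)$ to an algebraically closed field $\kappa$. Let $\mathcal O$ be
the ring of all cyclotomic integers, and fix a homomorphism
$\theta\colon\mathcal O\to\kappa$. Call an element of finite order
\emph{regular} if its order is invertible in $\kappa$. The map $\theta$ is
injective on regular roots of unity.

Let $F$ be a finite quotient of $\Gamma$. The ring of $\mathcal O$--valued
class functions on $F$ is integral over $\mathcal O\otimes R(F)$, so
$\theta\otimes f$ extends to it. Hence there is $x\in F$ such that
$f(W)=\theta(\tr W(x))$ for all representations $W$ of $F$. Replacing $x$ by
its regular part, we may assume that $x$ is regular; compare
\cite[Section 11.4]{Se}. As $F$ varies, the sets of such $x$ form an inverse
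system of nonempty finite sets. So there is $\gamma\in\widehat\Gamma$, regular
in every finite quotient, with $f(W)=\theta(\tr W(\gamma))$ for all $W$ with
finite image. We show that $\gamma=1$, which gives $f(L)=1$.

If $\gamma\ne1$, take $U$, $\phi$ and $m$ from Lemma~\ref{prof}. We may
assume that $m$ is the least positive integer with $\gamma^m\in\widehat U$.
Choose $n$ with $\widehat\phi(\gamma^m)\not\equiv0\pmod n$, and consider the
path of representations
$$W_t=\Ind_U^\Gamma\big(e^{2\pi it\phi/n}\big),\qquad0\le t\le1.$$
Its endpoints have finite image, and their exterior powers agree in
$\K_0(\Gamma)$. So the characteristic polynomials of $W_0(\gamma)$ and
$W_1(\gamma)$ have the same image under $\theta$. Their roots are regular, so
the eigenvalue $1$ has the same multiplicity in both.

On the other hand, each $\gamma$--orbit in $\Gamma/U$ contributes exactly one
eigenvalue $1$ to $W_0(\gamma)$, and at most one to $W_1(\gamma)$. By the
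choice of $n$, the orbit of the trivial coset contributes none to
$W_1(\gamma)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AS}]
Choose a compact special normal subgroup $\Gamma_0\le\Gamma$ of finite index,
and put $F=\Gamma/\Gamma_0$. For $S\le F$, let $\Gamma_S$ be its preimage in
$\Gamma$. Each $\Gamma_S$ satisfies the hypothesis of the theorem.

We first show that $\cC(\Gamma_S)=0$ for solvable $S$, by induction on $|S|$.
The case $S=1$ is Lemma~\ref{special}. Otherwise $S$ has a character $L$ of
prime order. By induction and Lemma~\ref{gysin}, $1-L$ acts invertibly on
$\pi_*\cC(\Gamma_S)$. By Lemma~\ref{nil} it also acts nilpotently. So
$\cC(\Gamma_S)=0$.

Brauer's induction theorem \cite[Chapter 10]{Se} gives an identity
$1=\sum_S\Ind_S^Fa_S$ in $R(F)$, where the subgroups $S$ are solvable and
$a_S\in R(S)$. Induction of families is summation along the fibers of the
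finite covering $B\Gamma_S\to B\Gamma$. It is therefore $\ku$--linear, and it
corresponds under $\alpha$ to the transfer in $K$--theory. Both theories
satisfy the projection formula, so in each of them
$$y=\sum_S\Ind\big(a_S\cdot y|_{\Gamma_S}\big).$$
Thus the map induced by $\alpha$ on $\pi_*\K(\Gamma)[\beta^{-1}]$ is a
retract of the sum of the corresponding maps for the groups $\Gamma_S$. Those
maps are isomorphisms, and so is any retract of their sum.
\end{proof}

\end{document}
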